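\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\CN}{\mathcal N}
\newcommand{\CV}{\mathcal V}
\newcommand{\CG}{\mathcal G}
\newcommand{\CS}{\mathcal S}
\newcommand{\CX}{\mathcal X}
\newcommand{\fg}{\mathfrak g}
\newcommand{\eb}{\mathbf e}
\newcommand{\gb}{\mathbf g}
\newcommand{\tb}{\mathbf t}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bnu}{{\boldsymbol\nu}}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ad}{\operatorname{ad}}
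\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Population histories and higher moments]
{Population Histories and the Higher Moments of the Allele Frequency Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The expected allele frequency spectrum of a neutral population depends on the
history of the population size only through a sparse set of values of a Laplace
transform, and Myers, Fefferman and Patterson showed that it never determines
that history. The same problem is studied here for the higher moments of the
spectrum, known for all sample sizes. First, the means and covariances are shown
to determine every piecewise constant, linear, exponential or generalized
exponential history among all bounded measurable histories, and therefore to
determine a generic continuous history. Second, it is shown that no finite order
suffices in general: for every $k$, a dense set of smooth histories is not
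determined by the moments of order at most $k$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with what the moments of the allele frequency spectrum
reveal about the past size of a population. A \emph{history} is a bounded
measurable function $N:[0,\infty)\to(0,\infty)$ that is bounded away from zero on
bounded intervals. Functions that agree almost everywhere are identified. The
genealogy of $n$ sequences sampled at a locus without recombination is Kingman's
coalescent, in which each pair of lineages merges at rate $1/N(t)$ at time $t$
before the present. Mutations fall on each lineage at rate one, which fixes the
unit of time, and always at a new site. The \emph{frequency spectrum} is the random
vector
$$
  \xi_n=(\xi_{n,1},\ldots,\xi_{n,n-1}),
$$
where $\xi_{n,b}$ is the number of mutations carried by exactly $b$ sequences.

It is convenient to write the history in coalescent time,
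\begin{equation}\label{time}
  f(s):=N(t),\qquad s=\int_0^t\frac{dt'}{N(t')},\qquad t=\int_0^s f(s')\,ds'.
\end{equation}
The function $f$ determines $N$, and we call it a history as well. The means
$\EE\xi_n$, $n\ge2$, carry the same information as the numbers
\begin{equation}\label{laplace}
  \hat f(\lam_j)=\int_0^\infty f(s)e^{-\lam_js}ds,\qquad \lam_j:=\binom j2,\quad j\ge2 .
\end{equation}
Since $\sum1/\lam_j<\infty$, M\"untz's theorem provides bounded functions $h\ne0$ with
$\hat h(\lam_j)=0$ for all $j$. Hence no history at all is determined by its expected
spectra. This is the theorem of Myers, Fefferman and Patterson \cite{MFP}.

The obstruction is a linear one. The moments of order $k\ge2$, which describe $k$
linked sites, are not linear in $f$, and M\"untz's theorem does not apply to them.
Two questions arise. Can these moments single out a given history, such as one of
those fitted in practice, from \emph{all} other histories? And is there an order
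$k$ at which they single out every history?

We show that the answer is yes to the first question and no to the second. The
means and covariances of the $\xi_n$ determine every history that is piecewise
constant, linear, exponential or generalized exponential, with no condition on the
competing history. It follows that they determine a generic continuous history.
On the other hand, for every $k$ there are distinct smooth histories for which all
joint moments of order at most $k$ of all branch lengths agree, for all sample
sizes. Such histories are dense, and their remote pasts can be prescribed freely.

The closest earlier result is due to Bhaskar and Song \cite{BS}. Using Descartes'
rule of signs, they proved that the expected spectrum of a large enough finite
sample separates any two piecewise generalized exponential histories with a given
number of pieces. There both histories must belong to the class, and by \cite{MFP}
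this assumption can be neither removed nor checked by means of the expected
spectrum. Our first theorem removes it, at the price of using covariances and all
sample sizes. Our second theorem extends the negative answer of \cite{MFP} from
order one to every order.

The limitations of the expected spectrum have been examined further in
\cite{BG,RBRS,TS}, and inference from observed coalescence times in \cite{KMRR}.
Second moments were computed in \cite{Fu} for constant and in \cite{ZW} for
variable population size. They were resolved into a spectrum of pairs of linked
sites in \cite{FKR}, for which \cite{Xie} gives a polynomial expansion. Jenkins,
Mueller and Song \cite{JMS} showed that second moments also govern sites with
three alleles. They asked how much power to distinguish histories is gained from
such sites, and measured a gain numerically in parametric families. We know of no
earlier uniqueness or non-uniqueness theorem for these statistics in a
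nonparametric class.

The next section expresses the moments as iterated integrals of $f$, and uses
orthogonal polynomials on a triangle to recover such integrals from the
covariances. The theorems are stated in the third section, first for order two,
where short computations show both phenomena, and then for arbitrary order. The
fourth section contains the lemmas and the proofs.

\section{Frequency spectra and orthogonal polynomials}

The three subsections treat general moments, means and covariances in turn.
Throughout, $f$ may be any bounded measurable nonnegative function on $[0,\infty)$.

\subsection{The coalescent}
Let $(\pi_s)_{s\ge0}$ be the standard coalescent \cite{Ki} on the partitions of
$[n]=\{1,\ldots,n\}$. It starts from singletons and each pair of blocks merges at
rate one. For a function $\varphi$ on partitions that vanishes on the partition with
one block, let
$$
  \ell_\varphi:=\int_0^\infty f(s)\varphi(\pi_s)\,ds .
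$$
If $\varphi$ indicates that a given set $A$, $\emptyset\ne A\subsetneq[n]$, is a block, we write
$\ell_A$. By \eqref{time}, this is the length of the branch whose descendants are
exactly $A$. Given the genealogy, the numbers of mutations on different branches
are independent Poisson variables with means $\ell_A$. The times between successive
coalescences are also of the form $\ell_\varphi$.

\begin{defn}\label{def:equiv}
Two histories are $k$-equivalent if they give the same value to
$\EE[\ell_{\varphi_1}\cdots\ell_{\varphi_r}]$ for all $n$, all $r\le k$ and all $\varphi_1,\ldots,\varphi_r$.
\end{defn}

Such histories give the same moments of order at most $k$ to $\xi_n$, and also to
the finer data that record which sequences carry each mutation.

A \emph{word} is a sequence $w=(j_1,\ldots,j_r)$ of integers with
$j_1\ge\cdots\ge j_r\ge2$. The empty word is allowed, and $jw$ denotes $w$ with the letter
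$j$ put in front. Define
\begin{equation}\label{gw}
  G_j\phi(s):=\int_s^\infty e^{-\lam_j(\sigma-s)}\phi(\sigma)\,d\sigma,\qquad
  g_\emptyset:=1,\qquad g_{jw}:=G_j(fg_w),
\end{equation}
and, with $s_0=0$,
$$
  I_f(w):=g_w(0)=\int_{0<s_1<\cdots<s_r}\prod_{l=1}^r f(s_l)e^{-\lam_{j_l}(s_l-s_{l-1})}\,ds_1\cdots ds_r .
$$

\begin{lem}\label{lem:words}
If $I_f(w)=I_{\tilde f}(w)$ for all words of length at most $k$, then $f$ and $\tilde f$ are
$k$-equivalent.
\end{lem}

\begin{proof}
A moment of order $r$ is a linear combination of the integrals over
$0<s_1<\cdots<s_r$ of
$$
 f(s_1)\cdots f(s_r)\,\PP\big(\pi_{s_1}=\pi^{(1)},\ldots,\pi_{s_r}=\pi^{(r)}\big),
$$
where each $\pi^{(l)}$ has at least two blocks. A partition with $j$ blocks is left at
rate $\lam_j$, for one with $j-1$ blocks. So the probability of passing in time $s$ from
a given partition with $b$ blocks to one with $b'$ blocks is a linear combination of
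$e^{-\lam_js}$, $b'\le j\le b$. By the Markov property, the moment is a linear combination of
the $I_f(w)$ with $w$ of length $r$, with coefficients independent of $f$.
\end{proof}

We shall use the classical duality with the Wright--Fisher operator
$$
  L:=\tfrac12\left[x_1(1-x_1)\partial_1^2-2x_1x_2\partial_1\partial_2+x_2(1-x_2)\partial_2^2\right].
$$
Put $x_0=1-x_1-x_2$. For $x^m=x_0^{m_0}x_1^{m_1}x_2^{m_2}$ with $m_0+m_1+m_2=n$,
$$
  Lx^m=\sum_{a=0}^2\binom{m_a}{2}\frac{x^m}{x_a}-\lam_nx^m .
$$
Give $m_a$ elements of $[n]$ the color $a$. Assign to a block the weight $x_a$ if all its
elements have color $a$, and the weight $0$ if it has mixed colors. The last formula
is the backward equation for the expected product of the weights, so that
\begin{equation}\label{duality}
  e^{sL}x^m=\EE\prod_{A\in\pi_s}\text{weight}(A).
\end{equation}

\subsection{Jacobi polynomials and the means}
On the edge $x_2=0$ we have $x_0=1-x_1$, and $L$ acts on polynomials in $x_1$ as
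$\frac12x_0x_1\partial_1^2$. In terms of Jacobi polynomials, let
$$
  p_j:=\frac{1}{j-1}\,x_0x_1P_{j-2}^{(1,1)}(x_0-x_1),\qquad j\ge2 .
$$
For $p$ divisible by $x_1$, let $B_1p:=(p/x_1)|_{x_1=0}$. The Jacobi differential
equation and $P_{j-2}^{(1,1)}(1)=j-1$ give
\begin{equation}\label{edge}
  Lp_j=-\lam_jp_j,\qquad B_1p_j=1 .
\end{equation}
Color $A$ with $1$ and its complement with $0$. Then $A$ is a block exactly when no
block is mixed and just one block has color $1$. By \eqref{duality}, with $b=|A|$,
\begin{equation}\label{oneblock}
  \PP(A\in\pi_s)=B_1e^{sL}\big(x_0^{n-b}x_1^{b}\big).
\end{equation}
Since $p_j$ is a linear combination of $x_0^{j-b}x_1^b$, $1\le b\le j-1$, we recover the known
fact \cite{BS,MFP} that
\begin{equation}\label{means}
  I_f(j)=\hat f(\lam_j)\ \text{is a fixed linear combination of the }\EE\xi_{j,b}.
\end{equation}

\subsection{Orthogonal polynomials on the triangle and the covariances}
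Let $\CV_m$ be the space of orthogonal polynomials of degree $m$ for the weight
$x_0x_1x_2$ on the triangle $x_0,x_1,x_2\ge0$. It has the basis \cite{DX}
$$
  P_{m-l}^{(2l+3,1)}(2x_2-1)\,(1-x_2)^lP_l^{(1,1)}\Big(\frac{x_0-x_1}{1-x_2}\Big),\qquad 0\le l\le m,
$$
which shows that restriction to $x_2=0$ maps $\CV_m$ onto the polynomials in $x_1$ of
degree at most $m$. The operator $2L$ is the Jacobi operator of the triangle with all
three parameters equal to $-1$. From the decomposition of its eigenspaces by
Akta\c{s} and Xu \cite[Theorem 3.1]{AX} we need the part
\begin{equation}\label{bubble}
  LF=-\lam_nF\qquad\text{for }F\in x_0x_1x_2\CV_{n-3},\quad n\ge3 .
\end{equation}
In population genetics such eigenfunctions appear in \cite{LF}.

For $F$ divisible by $x_0x_1x_2$, let $B_2F:=(F/x_2)|_{x_2=0}$ and
$$
  \CN_f(F):=\int_{0<s<t}f(s)f(t)\,B_1e^{(t-s)L}\big[x_1B_2e^{sL}F\big]\,ds\,dt .
$$

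\begin{lem}\label{lem:nested}
$(i)$ If $\emptyset\ne A'\subsetneq A\subsetneq[n]$, then
$$
 \EE[\ell_A\ell_{A'}]=\CN_f\big(x_0^{n-|A|}x_1^{|A|-|A'|}x_2^{|A'|}\big).
$$
$(ii)$ For $2\le j,j'\le n$ there is a polynomial $F$, independent of $f$, such that
$\CN_f(F)=I_f(n,j)-I_f(n,j')$.
\end{lem}

\begin{proof}
Color $A'$ with $2$, $A\setminus A'$ with $1$, and the rest with $0$. If $A'\in\pi_s$ and $A\in\pi_t$, then
$s<t$, no block of $\pi_s$ is mixed, and just one of them has color $2$. In
\eqref{duality} the operator $B_2$ selects the partitions with these two properties,
and multiplication by $x_1$ gives the block $A'$ the color $1$. The Markov property and
\eqref{oneblock} now give (i). In particular, the integral defining $\CN_f$ converges.

For (ii) we may assume $n\ge3$. By \eqref{edge}, $p_j-p_{j'}$ is divisible by $x_0x_1^2$, and
its degree is at most $n$. So it equals $x_0x_1^2Q|_{x_2=0}$ for some $Q\in\CV_{n-3}$. Take
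$F=x_0x_1x_2Q$. Then $x_1B_2F=p_j-p_{j'}$, and (ii) follows from \eqref{bubble} and
\eqref{edge}.
\end{proof}

Write $\la\phi,\psi\ra_n:=\int_0^\infty\phi\psi\,e^{-\lam_ns}ds$. Since $(G_jf)'=\lam_jG_jf-f$, integrating the
derivative of $(G_jf)^2e^{-\lam_ns}$ over $[0,\infty)$ gives
\begin{equation}\label{square}
  I_f(n,j)=\tfrac12I_f(j)^2+\big(\lam_j-\tfrac12\lam_n\big)\la G_jf,G_jf\ra_n .
\end{equation}
The same differential equation shows that, for bounded $h$ and $\Re z>0$,
\begin{equation}\label{hatG}
  \widehat{G_jh}(z)=\frac{\hat h(z)}{\lam_j-z}\qquad\text{if }\hat h(\lam_j)=0 .
\end{equation}

\begin{prop}\label{prop:cov}
Suppose that $f$ and $\tilde f=f+h$ give $\xi_n$ the same mean and covariance matrix for
every $n$. Then there are numbers $\kappa_n$ such that
\begin{equation}\label{key}
  \hat h(\lam_j)=0,\qquad
  \big(\lam_j-\tfrac12\lam_n\big)\la G_j(2f+h),G_jh\ra_n=\kappa_n,\qquad 2\le j\le n .
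\end{equation}
\end{prop}

\begin{proof}
By \eqref{means}, \eqref{square} and Lemma \ref{lem:nested}(ii), it is enough to show
that $\CN_f=\CN_{\tilde f}$. Two blocks of the same genealogy are nested or disjoint. A block
of size $n-1$ therefore contains every block of size $b$ with $2\le b\le n-2$, and
$$
  \EE[\xi_{n,n-1}\xi_{n,b}]=n\binom{n-1}{b}\CN_f\big(x_0x_1^{n-1-b}x_2^b\big).
$$
Hence $\CN_f$ and $\CN_{\tilde f}$ agree on the polynomials divisible by $x_0x_1x_2^2$.

It remains to treat $F=x_0x_1^{n-2}x_2$, $n\ge3$. As $F-F(1-x_2)^m$ is divisible by
$x_0x_1x_2^2$, it suffices to prove that $\CN_f(F(1-x_2)^m)\to0$ as $m\to\infty$, for every $f$.
Expand $(1-x_2)^m=(x_0+x_1)^m$. By Lemma \ref{lem:nested}(i) for a sample of size $n+m$,
$$
  \CN_f\big(F(1-x_2)^m\big)=\EE\Big[\ell_{\{1\}}\sum_{A\cap[n]=[n-1]}\ell_A\Big]
  \le\|f\|_\infty^2\,\EE[\tau_mT].
$$
Here $\tau_m$ is the coalescent time at which the lineage $1$ first merges, and $T$ is the
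coalescent time of the most recent common ancestor of $[n]$. Realize all samples as
restrictions of one coalescent. Then $\tau_m\le T$, and $\EE\tau_m=2/(n+m)$ by the classical
formula $\EE\xi_{n+m,1}=2$ for $f=1$ (see \cite{Fu}). Since $\EE T^2<\infty$, dominated
convergence completes the proof.
\end{proof}

\section{Main results}

We begin with order two. There the identity \eqref{square} shows in a few lines
why some histories are determined and why others are not.

\subsection{Moments of order two}
The following class contains the histories of the three families treated in
\cite{BS}, and puts no bound on the number of pieces.

\begin{defn}\label{def:pge}
A history $N$ is piecewise generalized exponential if for every $t\ge0$ there are
$\ve>0$, $\beta\in\RR$ and $\gamma\ge0$ such that $N'=\beta N^\gamma$ on $(t,t+\ve)$.
\end{defn}

The cases $\beta=0$, $\gamma=0$ and $\gamma=1$ give constant, linear and exponential pieces.

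\begin{thm}\label{thm:A}
Let $N$ be piecewise generalized exponential and let $\tilde N$ be any history. If $\xi_n$
has the same mean and the same covariance matrix under $N$ and $\tilde N$ for every $n$,
then $\tilde N=N$.
\end{thm}

Let $\CX$ be the set of continuous positive functions $f$ on $[0,\infty]$ with the uniform
norm. It is an open subset of a Banach space, and its elements are histories.

\begin{cor}\label{cor:generic}
There is a dense $G_\delta$ subset of $\CX$ whose elements are determined, among all
histories, by the means and covariances of the $\xi_n$.
\end{cor}

Linked sites can be replaced by single sites with three alleles. Let a site
mutate at rate $\theta$ according to Kimura's two-parameter model, in which a transition
is $\varrho>0$ times as likely as a given transversion, and let the ancestral base be
known. As $\theta\to0$, a sample configuration with two alleles has probability of order
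$\theta$, and one with three alleles has probability of order $\theta^2$. Here we consider
configurations that include the ancestral base.

\begin{cor}\label{cor:tri}
Let $\varrho\ne1$. The leading coefficients of these probabilities, for all sample
sizes, determine every piecewise generalized exponential history among all
histories.
\end{cor}

The simplest case of Theorem \ref{thm:A} is $f=1$. Take $n=4$ in \eqref{key}. Since
$\lam_3=\frac12\lam_4$, we have $\kappa_4=0$. By \eqref{hatG}, $\la1,G_2h\ra_4=-\hat h(\lam_4)/5=0$. So the
equation for $j=2$ reads $\la G_2h,G_2h\ra_4=0$, and $h=0$. Thus the perturbations of
\cite{MFP}, which are invisible to first order, are detected by a square. In the
general proof we combine the equations \eqref{key} for many $j$, so that the
quadratic term stays positive while the linear term is either negligible or
positive as well.

A square cannot tell $h$ from $-h$, however. By M\"untz's theorem there is a bounded
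$h_0\ne0$, supported in $[0,1]$, with $\hat h_0(\lam_j)=0$ for all $j$. Let $h$ be a small multiple
of $h_0*h_0$, so that $\hat h$ has double zeros at the $\lam_j$. Then \eqref{hatG} gives
$\la1,G_jh\ra_n=0$ for $2\le j\le n$. By \eqref{square} and Lemma \ref{lem:words}, the histories
$1+h$ and $1-h$ are $2$-equivalent.

\subsection{Moments of arbitrary order}
The last example rests on a symmetry that is lost at order three. The conclusion
nevertheless holds at every order.

\begin{thm}\label{thm:B}
Let $k\ge1$, $T>0$ and $0<\ve<c\le K$. There is $\delta>0$ with the following property. Let
$f_0$ and $\tilde f_0$ be histories that are bounded by $K$, equal $c$ on $[0,T]$, and satisfy
$$
  \int_0^\infty e^{-s/2}|f_0(s)-\tilde f_0(s)|\,ds\le\delta .
$$
Then there are $u,\tilde u\in C^\infty(\RR)$, supported in $[0,T]$ and bounded in absolute value by
$\ve$, such that $f_0+u$ and $\tilde f_0+\tilde u$ are $k$-equivalent.
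\end{thm}

\begin{cor}\label{cor:dense}
Let $k\ge1$.
\begin{enumerate}[$(i)$]
\item The smooth $f\in\CX$ that are $k$-equivalent to a different smooth element of $\CX$
are dense in $\CX$.
\item Let $f_1,f_2$ be any histories and $0<\ve<1$. For all large $T'$ there are
$k$-equivalent histories that stay within $\ve$ of $1$ on $[0,T']$ and equal $f_1(s-T')$ and
$f_2(s-T')$, respectively, for $s>T'$.
\end{enumerate}
\end{cor}

In particular, the generic set in Corollary \ref{cor:generic} has empty interior,
and this remains so if finitely many further orders are added to the data.

\begin{rem}
Theorem \ref{thm:B} has no analogue for all orders at once. The coalescence time of
two sequences has an exponential tail, so its moments determine its law, and its
hazard rate is $1/N$.
\end{rem}

\begin{rem}
We treat Theorem \ref{thm:B} as a control problem in which $u$ and $\tilde u$ steer two
copies of the system \eqref{gw} to the same state. The alternation between control
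of finitely many modes and free decay is the scheme of Lebeau and Robbiano
\cite{LR}. Moving along Lie brackets, and linearizing along a nonconstant
trajectory as in Coron's return method, are standard ideas of nonlinear control
\cite{Co}. The square in \eqref{square} is a quadratic obstruction of the kind
studied in \cite{BM}, and we avoid it by changing both histories. What is needed
beyond these ideas is that the $O(n^k)$ equations with letters at most $n$ can be
controlled at a cost $e^{O(n^{3/2})}$, whereas free decay gains $e^{-\lam_ns}$ in time $s$.
\end{rem}

\begin{rem}
Theorem \ref{thm:A} concerns exact moments of the unfolded spectrum. We prove no
rate of estimation, and we do not know whether it holds for the folded spectrum.
Theorem \ref{thm:B} covers both spectra.
\end{rem}

\section{Lemmas and proofs of the theorems}

The first two subsections prove Theorem \ref{thm:A}. The next three, which are
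independent of them, prove Theorem \ref{thm:B}. The corollaries are deduced at the
end. Constants $C$ may change from line to line but never depend on $n$.

\subsection{Lemmas on Laplace transforms}
In this subsection and the next, $\Lam=\lam_n$. The first lemma finds values of $n$ for
which $\hat h$ behaves near $\Lam$ like a polynomial of degree $o(n)$.

\begin{lem}\label{lem:regular}
Let $h$ be a bounded real function on $[0,\infty)$ that does not vanish almost
everywhere on any interval $[0,\ve]$, and let $\eta>0$. Let $z_1,\ldots,z_d$ be the zeros of $\hat h$
in $|z-\Lam|\le n$, with multiplicity, and write $\hat h=qF$ with $q(z)=\prod_l(z-z_l)$. Then for
infinitely many $n$ we have $d\le\eta n$, $|F(\Lam)|\ge e^{-\eta\Lam}$ and, for real $\mu$,
$$
  \left|\frac{F(\Lam+\mu)}{F(\Lam)}\right|\le e^{\eta|\mu|}\ \text{ if }|\mu|\le\frac\Lam{16},\qquad
  \left|\frac{F(\Lam+\mu)}{F(\Lam)}\right|\ge e^{-\eta|\mu|}\ \text{ if }|\mu|\le\frac n2 .
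$$
\end{lem}

\begin{proof}
The function $\hat h$ belongs to the Hardy space $H^2$ of the half plane $\Re z>1$. Let $\zeta$
run over its zeros there. By the canonical factorization \cite[Chapter 8]{Ho}, for
real $x>1$,
$$
  \log|\hat h(x)|=\sum_\zeta\log\left|\frac{x-\zeta}{x+\bar\zeta-2}\right|
  +\int_\RR\frac{(x-1)\,d\varsigma(t)}{(x-1)^2+t^2}-\tau(x-1),
$$
where $\sum(\Re\zeta-1)/|\zeta|^2<\infty$, $\int d|\varsigma|/(1+t^2)<\infty$ and $\tau\ge0$. Moreover
$e^{\tau z}\hat h\in H^2$, so $h=0$ on $[0,\tau]$ by the Paley--Wiener theorem. Hence $\tau=0$.

Call $\zeta$ \emph{near} if $|\zeta-\Lam|<\Lam/2$, and let $|x-\Lam|\le\Lam/16$. Let $V(x)$ be the sum of
the integral above and of the terms with $\zeta$ not near. For these zeros
$|x-\zeta|\ge(\Lam+|\zeta|)/C$, and
$$
 \left|\frac{x+\bar\zeta-2}{x-\zeta}\right|^2=1+\frac{4(x-1)(\Re\zeta-1)}{|x-\zeta|^2},\qquad
 \left|\frac d{dx}\log\frac{x-\zeta}{x+\bar\zeta-2}\right|\le\frac{2(\Re\zeta-1)}{|x-\zeta|^2}.
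$$
Consequently, as $n\to\infty$,
$$
  \frac{|V(x)|}{\Lam}+|V'(x)|\le C\sum_\zeta\frac{\Re\zeta-1}{\Lam^2+|\zeta|^2}
  +C\int\frac{d|\varsigma|(t)}{\Lam^2+t^2}\longrightarrow0 .
$$

For the near zeros put
$$
 \Theta_n:=\sum_{\zeta\text{ near}}\frac1{\max(n,|\zeta-\Lam|)}.
$$
If a fixed $\zeta$ is near for some $n\ge4$, then $n^2$, $|\zeta|$ and $\Re\zeta-1$ are comparable. Since
$\lam_{n+1}-\lam_n=n$, the terms it contributes to the various $\Theta_n$ add up to at most
$C|\zeta|^{-1/2}\log|\zeta|$. Therefore
$$
 \sum_{n\ge4}\frac{\Theta_n}{n\log n}\le C\sum_\zeta\frac{\Re\zeta-1}{|\zeta|^2}<\infty,
$$
and $\Theta_n\to0$ along a subsequence. On this subsequence $d\le n\Theta_n=o(n)$, and there are
at most $\Lam\Theta_n$ near zeros. Now
$$
  \log|F(x)|=V(x)-\sum_{\zeta\text{ near}}\log|x+\bar\zeta-2|
  +\sum_{\zeta\text{ near},\ |\zeta-\Lam|>n}\log|x-\zeta| .
$$
For large $n$ we have $\Lam\le|x+\bar\zeta-2|\le3\Lam$ in the first sum, so its derivative is
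$O(\Theta_n)$. When $x$ moves from $\Lam$ to $\Lam+\mu$, the second sum changes by
$\sum\log|1+\mu/(\Lam-\zeta)|$. This is at most $\Theta_n|\mu|$, and at least $-2\Theta_n|\mu|$ if $|\mu|\le n/2$.
Finally, $\log y\le y$ with $y=3\Lam/|\zeta-\Lam|$ gives
$$
 \log|F(\Lam)|\ge V(\Lam)-d\log(3\Lam)-3\Lam\Theta_n=-o(\Lam). \qedhere
$$
\end{proof}

The second lemma turns \eqref{key} into a family of inequalities.

\begin{lem}\label{lem:ineq}
Let $f,h$ be bounded real functions that satisfy \eqref{key}, and let $c>0$. For
large $n$ there are numbers $a_l\in[\Lam/8,\Lam/4]$, $1\le l\le n/20$, with the following
property. Suppose that $\nu$ is a finite measure on $[-\Lam/16,\Lam/16]$ with
\begin{equation}\label{approx}
  \Big|f(s)-\int e^{-\mu s}d\nu(\mu)\Big|\le Ce^{-c\Lam}e^{\Lam s/8}\quad\text{for almost all }s\ge0 .
\end{equation}
Let $P$ be a real polynomial that is nonnegative on $(-\infty,0]$, let
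$\deg P<m\le n/20$, and put $\Phi(y)=P(y)/\prod_{l=1}^m(a_l^2-y)$. Then
\begin{multline}\label{ineq}
  \frac1{2\pi}\int_\RR\big|\hat h\big(\tfrac\Lam2+i\omega\big)\big|^2\Phi(-\omega^2)\,d\omega
  +2\int\hat h(\Lam+\mu)\,\Phi\big((\tfrac\Lam2+\mu)^2\big)\,d\nu(\mu)\\
  \le Cne^{-c\Lam}\max_{[0,\Lam^2]}|P| .
\end{multline}
\end{lem}

\begin{proof}
If $\kappa_n\le0$, use the indices $j$ with $\frac58\Lam\le\lam_j\le\frac34\Lam$. Otherwise use those with
$\frac14\Lam\le\lam_j\le\frac38\Lam$. For large $n$ there are at least $n/20$ of either kind. Let the $a_l$
be the corresponding numbers $a=|\lam_j-\Lam/2|$. By this choice of sign, \eqref{key} reads
$$
 \la G_jh,G_jh\ra_n+\frac{|\kappa_n|}{a}+2\la G_jf,G_jh\ra_n=0 .
$$
Since $G_jh$ is bounded and $\lam_j\ge\Lam/4$, replacing $f$ by $\int e^{-\mu s}d\nu$ changes the last
term by $O(e^{-c\Lam})$. By \eqref{hatG},
$$
  \la G_je^{-\mu s},G_jh\ra_n=\frac{1}{\lam_j+\mu}\cdot\frac{\hat h(\Lam+\mu)}{\lam_j-\Lam-\mu}
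  =\frac{\hat h(\Lam+\mu)}{a^2-(\Lam/2+\mu)^2}.
$$
Apply \eqref{hatG} and Plancherel's theorem to the first term, and write
$1/a=\pi^{-1}\int(a^2+\omega^2)^{-1}d\omega$ in the second. We obtain
$$
  \frac1{2\pi}\int_\RR\frac{|\hat h(\Lam/2+i\omega)|^2+2|\kappa_n|}{a^2+\omega^2}\,d\omega
  +2\int\frac{\hat h(\Lam+\mu)\,d\nu(\mu)}{a^2-(\Lam/2+\mu)^2}=O(e^{-c\Lam}).
$$
The $a_l^2$ differ from each other by at least $1$, so $\Phi(y)=\sum_l\gamma_l/(a_l^2-y)$ with
$|\gamma_l|\le|P(a_l^2)|$. Multiply the last identity for $a=a_l$ by $\gamma_l$ and add. The term
with $|\kappa_n|$ can then be dropped, because $\Phi(-\omega^2)\ge0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
We prove that a bounded $h$ satisfying \eqref{key} is zero. By Proposition
\ref{prop:cov}, this gives the theorem, and even allows $\tilde f$ to be any bounded
nonnegative measurable function.

Suppose that $h\ne0$, and let $s_*$ be the largest number such that $h=0$ almost
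everywhere on $[0,s_*]$. Since $\hat h(\lam_j)=0$, also $G_jh=0$ on $[0,s_*]$. Hence \eqref{key}
holds for $f(s_*+\cdot)$ and $h(s_*+\cdot)$, with other numbers $\kappa_n$, and we may assume $s_*=0$.
On some interval $(0,\ve)$ we have $f'=\beta f^{\gamma+1}$, by \eqref{time} and Definition
\ref{def:pge}. There are two cases.

\medskip\noindent
{\bf Case 1.} $\beta\gamma=0$. Then $f(s)=c_0e^{\beta s}$ on $(0,\ve)$. Let $\nu$ be the mass $c_0$ at $-\beta$.
For large $n$, the left side of \eqref{approx} vanishes on $(0,\ve)$ and is at most
$Ce^{\Lam s/16}$ beyond, so \eqref{approx} holds with $c=\ve/16$. Take $m=2$ and
$P(y)=(\Lam/2-\beta)^2-y$. The second integral in \eqref{ineq} vanishes. With
$z=\Lam/2+i\omega$ we have $a_l^2+\omega^2\le|z|^2$ and, for large $n$, $P(-\omega^2)\ge|z|^2/2$. Thus
$\Phi(-\omega^2)\ge1/(2|z|^2)$. The function $H(s)=\int_0^sh$ has Laplace transform $\hat h(z)/z$, so
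$$
  \int_0^\infty H(s)^2e^{-\Lam s}ds\le Cn\Lam^2e^{-c\Lam}.
$$
Letting $n\to\infty$ shows that $H=0$ on $[0,c)$, which contradicts $s_*=0$.

\medskip\noindent
{\bf Case 2.} $\beta\gamma\ne0$. Then there are $b,c_0,c_1>0$ and $\sigma=\pm1$ such that
$$
  f(s)=c_0(b+\sigma s)^{-1/\gamma}=c_1\int_0^\infty e^{-\sigma\mu s}\mu^{1/\gamma-1}e^{-b\mu}d\mu,\qquad0<s<\ve,
$$
where we may assume $\ve\le b/2$. Truncate this integral at $\mu=\Lam/16$. The error is at
most $Ce^{-b\Lam/64}$ on $(0,\ve)$, and the truncated integral is at most $Ce^{\Lam s/16}$ for all
$s$. So it defines a measure $\nu$ that satisfies \eqref{approx} with
$c=\min(b/64,\ve/16)$.

Fix $0<\eta<\min(c,b/100,1/40)$, and let $n$ be a large integer given by Lemma
\ref{lem:regular}. Take
$$
  P(y)=\prod_{l=1}^d\big((z_l-\tfrac\Lam2)^2-y\big),\qquad m\in\{d+1,d+2\}.
$$
The $z_l$ are real or come in conjugate pairs, so $P$ is real and nonnegative on
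$(-\infty,0]$. For real $z$ with $|z-\Lam|\le\Lam/16$,
$$
  \hat h(z)\,\Phi\big((z-\tfrac\Lam2)^2\big)=q(z)^2\Psi(z),\qquad
  \Psi(z):=(-1)^dF(z)\frac{\prod_{l=1}^d(z_l+z-\Lam)}{\prod_{l=1}^m\big(a_l^2-(z-\Lam/2)^2\big)} .
$$
Both $q$ and $\Psi$ are real there. Each factor of the denominator is negative, so we
can choose $m$ to make $\Psi(\Lam)>0$. Then $\Psi>0$ on $[\Lam-n,\Lam+n]$, where it has no zeros.
The quotient of the two products has logarithmic derivative $O(1/n)$, and its
modulus at $\Lam$ is at least $n^{-Cn}$. Hence $\Psi$ satisfies the two ratio bounds of Lemma
\ref{lem:regular} with $2\eta$ in place of $\eta$, and $\Psi(\Lam)\ge e^{-\eta\Lam}n^{-Cn}$.

The first integral in \eqref{ineq} is nonnegative. Dropping it, we get
\begin{equation}\label{upper}
  \int_0^{\Lam/16}(q^2\Psi)(\Lam+\sigma\mu)\,\mu^{1/\gamma-1}e^{-b\mu}d\mu\le e^{-c\Lam}n^{Cn}.
\end{equation}
We now bound this integral from below. The integrand is nonnegative on $[0,n]$. By
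the extremal property of Legendre polynomials, the square of a monic polynomial of
degree $d$ has integral at least $|J|(|J|/4)^{2d}$ over an interval $J$. With
$J=[n/8,n/4]$, the integral over $[0,n]$ is therefore at least
$$
  M_n:=\Psi(\Lam)\,n^{-C}(n/32)^{2d}e^{-(b+2\eta)n/4}.
$$
For $\mu\ge n$ we have $|q(\Lam+\sigma\mu)|\le(2\mu)^d\le(2n)^de^{\eta\mu}$. As $4\eta<b/4$, the integral over
$[n,\Lam/16]$ has absolute value at most $C\Psi(\Lam)(2n)^{2d}e^{-bn/2}$. The ratio of this
bound to $M_n$ is at most $n^C64^{2\eta n}e^{\eta n/2-bn/4}$, which tends to zero since
$\eta<b/100$. So the left side of \eqref{upper} is at least $M_n/2\ge e^{-\eta\Lam}n^{-Cn}$. Since
$\eta<c$ and $n\log n=o(\Lam)$, this is a contradiction. \qed

\subsection{Lemmas on Lie brackets}
Fix $k$ and $K\ge2$, on which constants may now depend, and let $n$ be large. We work
with real vectors $x=(x_w)$ indexed by the words of length at most $k$ with letters
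at most $n$. They carry the maximum norm $\|\cdot\|$, written $\|\cdot\|_n$ when $n$ varies, and
matrices carry the induced norm. Let $\eb$ be the unit vector of the empty word. Put
$\lam(jw)=\lam_j$ and $\lam(\emptyset)=0$, and define
$$
  (Dx)_w=\lam(w)x_w,\qquad (Sx)_{jw}=x_w,\qquad(Sx)_\emptyset=0,\qquad\Omega=D-S .
$$
Then $\|S\|\le1$ and $\|\Omega\|\le n^2$. By \eqref{gw}, the vector $\gb_f(s)=(g_w(s))$ depends only
on the restriction of $f$ to $[s,\infty)$, and
\begin{equation}\label{ode}
  \gb_f'=(D-fS)\gb_f .
\end{equation}
A \emph{state} is a vector $\gb_f(s)$ with $|f|\le K$. Its norm is at most $K^k$.

Write $S=\sum_\mu S_\mu$, over integers $0\le\mu\le\lam_n$, where $S_\mu$ retains the entries $(jw,w)$
of $S$ with $\lam_j-\lam(w)=\mu$. Then $[D,S_\mu]=\mu S_\mu$. Let $\fg_r$ be the span of the brackets
$$
  S_\bmu:=[\cdots[S_{\mu_1},S_{\mu_2}],\ldots,S_{\mu_r}],\qquad\bmu=(\mu_1,\ldots,\mu_r).
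$$
Its elements increase the length of words by $r$. So $\fg=\fg_1\oplus\cdots\oplus\fg_k$ is a graded
nilpotent Lie algebra, $\CG=\exp\fg$ is a group, and each element of $\CG$ has the form
$e^{X_k}\cdots e^{X_1}$ with $X_r\in\fg_r$. Define
$$
  Z(t):=e^{-t\Omega}Se^{t\Omega},\qquad Z^0(t):=e^{-tD}Se^{tD}=\sum_\mu e^{-\mu t}S_\mu .
$$
For $\tb=(t_1,\ldots,t_r)$ let $Z_\tb:=[\cdots[Z(t_1),Z(t_2)],\ldots,Z(t_r)]$, and define $Z^0_\tb$ in the
same way. Since $\ad D$ preserves each $\fg_r$ and $\ad S$ maps $\fg_r$ to $\fg_{r+1}$, the matrix
$Z(t)=e^{-t\ad\Omega}S$ lies in $Z^0(t)+\fg_2+\cdots+\fg_k$. Hence
\begin{equation}\label{leading}
  Z_\tb\in Z_\tb^0+\fg_{r+1}+\cdots+\fg_k .
\end{equation}
All times will lie in $J_0:=[0,n^{-3}]$, where $\|Z(t)\|\le C$. Let $\Gamma$ be the set of
multiples of $n^{-5}$ in $J_0$.

The next lemma is where the sparseness of the $\lam_j$ is used. Although $\mu$ ranges
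over about $n^2/2$ integers, a polynomial of degree $O(n)$ separates the sequences
$\bmu$ that matter.

\begin{lem}\label{lem:interp}
Every $v\in\fg_r\eb$ can be written as $v=\sum_{\tb\in\Gamma^r}c_\tb Z_\tb^0\eb$ with $\sum|c_\tb|\le n^{Cn}\|v\|$.
\end{lem}

\begin{proof}
Call $(\lam_{j_1}-\lam_{j_2},\ldots,\lam_{j_{r-1}}-\lam_{j_r},\lam_{j_r})$ the increments of the word
$(j_1,\ldots,j_r)$. They determine the word. The vector $S_{\mu_1}\cdots S_{\mu_r}\eb$ is the unit vector of
the word with increments $\bmu$, or zero if there is none. Hence $S_\bmu\eb$ has integer
entries bounded by $2^r$, and is supported on the at most $r!$ words whose increments
are a rearrangement of $\bmu$. It vanishes unless $\bmu$ belongs to the set $\CS$ of all
rearrangements of increments, and $|\CS|\le r!\,n^r$.

The linear system $v=\sum_{\bmu\in\CS}b_\bmu S_\bmu\eb$ is solvable, and it splits into blocks, one
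for each class of rearrangements. The blocks are integer matrices of bounded size
with bounded entries, so they belong to a finite list independent of $n$. Therefore
there is a solution with $|b_\bmu|\le C\|v\|$, and it suffices to represent each $S_\bmu\eb$,
$\bmu\in\CS$, with $\sum|c_\tb|\le n^{Cn}$.

For $E\subset[r]$ write $\mu(E)=\sum_{l\in E}\mu_l$. Let $\rho=\exp(-n^{-5})$ and
$$
  Q(\bnu):=\prod_{\emptyset\ne E\subset[r]}\ \prod_{\substack{2\le j\le n\\ \lam_j\ne\mu(E)}}
  \frac{\rho^{\nu(E)}-\rho^{\lam_j}}{\rho^{\mu(E)}-\rho^{\lam_j}} .
$$
Then $Q(\bmu)=1$. For $\bnu\in\CS$ there is a chain $E_1\subset\cdots\subset E_r$ with $|E_l|=l$ and
$\nu(E_l)\in\{\lam_2,\ldots,\lam_n\}$. If $\bnu\ne\bmu$, then $\nu(E_l)\ne\mu(E_l)$ for some $l$, so $Q(\bnu)=0$.

There are at most $2^kn\le n^2$ factors. The exponents in each denominator are distinct
integers in $[0,\lam_n]$, so its modulus is at least $n^{-5}/2$. Expanding the product gives
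$Q(\bnu)=\sum_{\tb\in\Gamma^r}c_\tb e^{-\bnu\cdot\tb}$ with $\sum|c_\tb|\le(4n^5)^{2^kn}$. Finally,
$\sum_\tb c_\tb Z_\tb^0\eb=\sum_{\bnu\in\CS}Q(\bnu)S_\bnu\eb=S_\bmu\eb$.
\end{proof}

\begin{lem}\label{lem:linear}
Let $x,\tilde x$ be states with $\delta:=\|x-\tilde x\|<e^{-n^{5/4}}$. Then there is $Y=\sum c_\tb Z_\tb$, with
$\tb$ running over $\Gamma\cup\cdots\cup\Gamma^k$, such that
$$
  \sum|c_\tb|\le n^{Cn}\delta,\qquad\|\tilde x-x-Yx\|\le n^{Cn}\delta^2 .
$$
\end{lem}

\begin{proof}
If $f$ has compact support, then $y(t)=e^{-tD}\gb_f(s+t)$ solves $y'=-f(s+t)Z^0(t)y$ and
equals $\eb$ for large $t$. The coefficient lies in $\fg$, so $\gb_f(s)\in\CG\eb$. Every state is a
limit of such states. The coefficients $c_\tb$ range over a bounded set of a finite
dimensional space, so the conclusion passes to limits. Thus we may assume
$x,\tilde x\in\CG\eb$.

We construct $x^{(0)}=x,x^{(1)},\ldots,x^{(k)}$ in $\CG\eb$ such that $x^{(r)}$ agrees with $\tilde x$ on the
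words of length at most $r$ and $\|x^{(r)}-\tilde x\|\le n^{Cn}\delta$. Suppose $x^{(r-1)}=g\eb$ is given,
and let $v$ be the part of $\tilde x-x^{(r-1)}$ on words of length $r$. Then $g^{-1}\tilde x$ equals
$\eb+v$ up to longer words. Write $g^{-1}\tilde x=e^{X_k}\cdots e^{X_1}\eb$ with $X_l\in\fg_l$. Comparing
the parts of length $1,2,\ldots,r$ in turn gives $X_1\eb=\cdots=X_{r-1}\eb=0$ and $v=X_r\eb$.

So Lemma \ref{lem:interp} applies to $v$. With the coefficients it provides, put
$Y_r=\sum_{\tb\in\Gamma^r}c_\tb Z_\tb$ and $x^{(r)}=e^{Y_r}x^{(r-1)}$. By \eqref{leading}, $x^{(r)}-x^{(r-1)}$
equals $v$ up to longer words. Also $\|Y_r\|\le n^{Cn}\delta\le1$. So $x^{(r)}$ has the required
properties. In the end $\tilde x=e^{Y_k}\cdots e^{Y_1}x$, and we take $Y=Y_1+\cdots+Y_k$.
\end{proof}

\subsection{Lemmas on small perturbations}
Suppose that $f(s+t)=1+u(t)$ for $t\in J_0$. By \eqref{ode}, $y(t)=e^{-t\Omega}\gb_f(s+t)$ solves
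$y'=-uZy$. Hence
\begin{equation}\label{transfer}
  \gb_f(s)=U[u]\,e^{-n^{-3}\Omega}\,\gb_f(s+n^{-3}),
\end{equation}
where
$$
  U[u]:=I+\sum_{r=1}^k\int_{0<t_1<\cdots<t_r<n^{-3}}u(t_1)\cdots u(t_r)Z(t_1)\cdots Z(t_r)\,dt_1\cdots dt_r .
$$
If the support of $u_1$ lies to the left of that of $u_2$, then $U[u_1+u_2]=U[u_1]U[u_2]$.
If $\|u\|_\infty\le1$, then
\begin{equation}\label{dyson}
  \|U[u]-I\|\le C\|u\|_\infty,\qquad\Big\|U[u]-I-\int uZ\Big\|\le C\|u\|_\infty^2 .
\end{equation}
A \emph{control on} an interval $J$ is a smooth function with compact support in the
interior of $J$. We measure it by $\|u\|_{C^n}=\max_{l\le n}\|u^{(l)}\|_\infty$.

A control on a short interval can imitate an impulse at any time in $J_0$.

\begin{lem}\label{lem:pulse}
Fix $p$. Let $J\subset J_0$ be an interval with $|J|\ge n^{-p}$, let $t\in J_0$, and let $M$ be an
integer with $n\le M\le n^2$. For large $n$ there is a control $\psi$ on $J$ such that
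$\|\psi\|_{C^n}\le n^{CM}$ and $\|\int\psi Z-Z(t)\|\le e^{-M}$, where $C$ depends on $p$.
\end{lem}

\begin{proof}
Let $\chi(s)=\exp(-1/(s(1-s)))$ on $(0,1)$, shrunk affinely so that its support is
$[1/4,3/4]$. It satisfies $\|\chi^{(l)}\|_\infty\le C^{l+1}l^{2l}$. For a polynomial of degree less
than $M$, the coefficients and the maximum on $[0,1]$ are at most $C^M$ times the norm in
$L^2(\chi\,ds)$, as one sees by expanding it in the Legendre polynomials of $[1/3,2/3]$.
So there are polynomials $P_m$ of degree less than $M$, bounded by $C^M$ on $[0,1]$, with
$\int\chi P_m\,s^l\,ds=\delta_{ml}$ for $0\le l,m<M$. Let $t_0$ be the left endpoint of $J$ and
$$
  \psi(s):=\frac1{|J|}\sum_{m<M}\Big(\frac{t-t_0}{|J|}\Big)^m(\chi P_m)\Big(\frac{s-t_0}{|J|}\Big).
$$
Then $\int\psi P=P(t)$ whenever $\deg P<M$, and $\|\psi\|_1\le(Cn^{-3}/|J|)^M$. Markov's inequality
and Leibniz' rule give $\|\psi\|_{C^n}\le n^{CM}$.

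On $J_0$ we have $\|Z^{(M)}\|\le C(2n^2)^M$. So $Z(s)$ differs from its Taylor polynomial of
degree $M-1$ at $t_0$ by at most $C(2n^2|s-t_0|)^M$. Therefore
$$
  \Big\|\int\psi Z-Z(t)\Big\|\le C\|\psi\|_1(2n^2|J|)^M+C(2/n)^M\le(C/n)^M\le e^{-M}. \qedhere
$$
\end{proof}

A pair of controls can imitate any bracket, with either sign.

\begin{lem}\label{lem:bracket}
Fix $p$, $r\le k$ and $1<\alpha<\beta<2$. The following holds for large $n$. If $J\subset J_0$ is an
interval with $|J|\ge n^{-p}$, $\tb\in J_0^r$ and $|b|\le e^{-n^\beta}$, then there are controls $u,\tilde u$
on $J$ with $\|u\|_{C^n},\|\tilde u\|_{C^n}\le e^{-n^\alpha}$ and
$$
  \|U[u]-U[\tilde u]-bZ_\tb\|\le e^{-n^\alpha}|b| .
$$
For $r=1$ one can take $\tilde u=0$.
\end{lem}

\begin{proof}
We use induction on $r$, for all $p,\alpha,\beta$ at once. For $r=1$ take $u=b\psi$, with $\psi$ from
Lemma \ref{lem:pulse} for $M=\lceil2n^\alpha\rceil$. By \eqref{dyson} the error is at most
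$|b|e^{-M}+b^2n^{CM}$. Since $M\log n=o(n^\beta)$, both bounds hold.

Let $r\ge2$ and $Y=Z_{(t_1,\ldots,t_{r-1})}$. Choose $\alpha<\alpha_1<\alpha_2<\alpha_3<\alpha_4<\beta$, put
$\epsilon=e^{-n^{\alpha_2}}$, and divide $J$ into consecutive thirds $J_1,J_2,J_3$. The case $r=1$ gives a
control $v$ on $J_2$, of norm at most $e^{-n^{\alpha_1}}$, such that
$$
  V:=U[v]=I+\epsilon Z(t_r)+O(\epsilon e^{-n^{\alpha_1}}).
$$
Put $b'=b/\epsilon$, so that $|b'|\le e^{-n^{\alpha_4}}$. The induction hypothesis gives controls
$u_l,\tilde u_l$ on $J_l$ for $l=1,3$, of norm at most $e^{-n^{\alpha_3}}$, such that $U_l=U[u_l]$ and
$\tilde U_l=U[\tilde u_l]$ satisfy
$$
  U_l-\tilde U_l=b'Y+O(|b'|e^{-n^{\alpha_3}}),\qquad\tilde U_l=I+O(e^{-n^{\alpha_3}}).
$$
Take $u=u_1+v+\tilde u_3$ and $\tilde u=\tilde u_1+v+u_3$. Then
\begin{align*}
  U[u]-U[\tilde u]&=(U_1-\tilde U_1)V\tilde U_3-\tilde U_1V(U_3-\tilde U_3)\\
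  &=b'(YV-VY)+O(|b'|e^{-n^{\alpha_3}})\\
  &=b[Y,Z(t_r)]+O\big(|b|e^{-n^{\alpha_1}}+|b|e^{n^{\alpha_2}-n^{\alpha_3}}\big),
\end{align*}
and the error is at most $e^{-n^\alpha}|b|$ for large $n$.
\end{proof}

\begin{lem}\label{lem:contract}
Let $n$ be large. Let $f,\tilde f$ be given on $[s,\infty)$ and bounded by $K$, and suppose that
$\delta:=\|\gb_f(s)-\gb_{\tilde f}(s)\|\le e^{-n^{3/2}}$. Then they can be continued to $[s-n^{-3},s]$ as
$1+u$ and $1+\tilde u$, with controls of $C^n$ norm at most $e^{-n}$, so that
$$
  \|\gb_f(s-n^{-3})-\gb_{\tilde f}(s-n^{-3})\|\le e^{-n}\delta .
$$
\end{lem}

\begin{proof}
Let $x=e^{-n^{-3}\Omega}\gb_f(s)$ and define $\tilde x$ likewise. These are the states reached with
$u=\tilde u=0$, and $\|x-\tilde x\|\le2\delta$. Take $Y=\sum c_\tb Z_\tb$ from Lemma \ref{lem:linear}. It has
$m\le k(n^2+1)^k$ terms, and $|c_\tb|\le n^{Cn}\delta\le e^{-n^{4/3}}$. Divide $J_0$ into $m$ equal intervals.
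On each of them apply Lemma \ref{lem:bracket} to one term of $Y$, with $\alpha=5/4$ and
$\beta=4/3$. Let $U_l,\tilde U_l$ be the resulting matrices and let $u,\tilde u$ be the sums of the
resulting controls. By \eqref{dyson}, each partial product in
$$
  U[u]-U[\tilde u]=\sum_{l=1}^m\tilde U_1\cdots\tilde U_{l-1}(U_l-\tilde U_l)U_{l+1}\cdots U_m
$$
is $I+O(e^{-n^{5/4}})$. Hence $U[u]-U[\tilde u]=Y+O(n^{Cn}e^{-n^{5/4}}\delta)$. Translate $u$ and $\tilde u$ to
$[s-n^{-3},s]$. By \eqref{transfer}, the new difference of the states is
$$
  (U[u]-U[\tilde u])x-U[\tilde u](\tilde x-x)=Yx-(\tilde x-x)+O(n^{Cn}e^{-n^{5/4}}\delta).
$$
By Lemma \ref{lem:linear}, its norm is at most $n^{Cn}(\delta+e^{-n^{5/4}})\delta\le e^{-n}\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
Dividing a history by $c$ divides each moment of order $r$ by $c^r$. So we may assume
$c=1$, and also $K\ge2$. For two functions $f,\tilde f$ let $\Delta_w$ be the difference of the
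corresponding $g_w$, and let $\|\Delta(s)\|_\infty$ be the supremum of $|\Delta_w(s)|$ over all words of
length at most $k$, with no bound on the letters.

Let $n_0$ be large, and put
$$
  n_m=2^mn_0,\qquad s_m=\sum_{l\ge m}\big(n_l^{-2}+n_l^{-1/4}\big).
$$
We can arrange that $s_0\le T$ and $e^{-n_0}\le\ve$. Starting from $f=f_0$ and $\tilde f=\tilde f_0$ on
$[s_0,\infty)$, we shall define $f,\tilde f$ on the intervals $[s_{m+1},s_m]$ one after another, so
that
\begin{equation}\label{induction}
  \|\Delta(s_m)\|_\infty\le\exp(-n_m^{3/2}).
\end{equation}

\medskip\noindent
{\it The case $m=0$.} Let $d(s)=\int_s^\infty e^{-(\sigma-s)/2}|f_0-\tilde f_0|(\sigma)\,d\sigma$. Then
$d(\sigma)\le e^{(\sigma-s)/2}d(s)$ for $\sigma\ge s$, so $G_jd\le2d$. From
$\Delta_{jw}=G_j\big((f-\tilde f)g_w+\tilde f\Delta_w\big)$ we get $|\Delta_w|\le Cd$ on $[s_0,\infty)$, by induction on the
length of $w$. Since $d(s_0)\le e^{T/2}\delta$, \eqref{induction} holds for $m=0$ if $\delta$ is small.

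\medskip\noindent
{\it From $m$ to $m+1$.} Write $n=n_m$. Apply Lemma \ref{lem:contract} $n$ times in
succession. This defines $f,\tilde f$ on $[s',s_m]$, where $s'=s_m-n^{-2}$, and gives
$\|\Delta(s')\|_n\le e^{-n^2}$. On the remaining interval, of length $\tau=n^{-1/4}$, put $f=\tilde f=1$.
For $0\le t\le\tau$,
$$
  \Delta_{jw}(s'-t)=e^{-\lam_jt}\Delta_{jw}(s')+\int_0^te^{-\lam_j(t-t')}\Delta_w(s'-t')\,dt' .
$$
Iterate this formula. Since $\Delta_\emptyset=0$ and the letters of a word do not increase, we
obtain
$$
  |\Delta_{(j_1,\ldots,j_r)}(s'-\tau)|\le\sum_{l=1}^r\frac{\tau^{l-1}}{(l-1)!}\,e^{-\lam_{j_l}\tau}\,|\Delta_{(j_l,\ldots,j_r)}(s')| .
$$
If $j_l\le n$, then all later letters are at most $n$ too, and the last factor is at most
$e^{-n^2}$. If $j_l>n$, then the last factor is at most $2K^k$ and $\lam_{j_l}\tau\ge n^{7/4}/2$. Hence,
for $n_0$ large enough,
$$
  \|\Delta(s_{m+1})\|_\infty\le e\max\big(e^{-n^2},\,2K^ke^{-n^{7/4}/2}\big)\le e^{-(2n)^{3/2}} .
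$$
This proves \eqref{induction}.

\medskip
Since $s_m\to0$, the functions $f=f_0+u$ and $\tilde f=\tilde f_0+\tilde u$ are now defined on $(0,\infty)$.
On $[s_{m+1},s_m]$ the functions $u,\tilde u$ are controls whose derivatives up to order $n_m$ are
bounded by $e^{-n_m}$. Extended by zero, they belong to $C^\infty(\RR)$, and they are bounded by
$\ve$. Each $\Delta_w$ is continuous, so \eqref{induction} gives $I_f(w)-I_{\tilde f}(w)=\Delta_w(0)=0$ for
every word of length at most $k$. Lemma \ref{lem:words} completes the proof. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:generic}]
Let $\operatorname{dist}(f,\tilde f)=\sup_se^{-s}|\int_0^s(f-\tilde f)|$. By the Arzel\`a--Ascoli theorem, the
measurable functions with values in $[0,K]$ form a compact set in this metric. On
this set the moments of $\xi_n$ are continuous. Indeed, each $\ell_A$ is an increment of
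$\int_0^sf$ between two random times that do not depend on $f$, and it is bounded by $K$
times the height of the standard coalescent.

For a positive integer $K$, let $\CX_K$ be the set of $f\in\CX$ that have the same means and
covariances as some $\tilde f$ with $0\le\tilde f\le K$ and $\operatorname{dist}(f,\tilde f)\ge1/K$. By compactness,
$\CX_K$ is closed in $\CX$. The $f\in\CX$ for which $\log f$ is piecewise linear with finitely many
pieces are dense, and they correspond to piecewise linear $N$. By the proof of
Theorem \ref{thm:A}, none of them lies in $\CX_K$. Baire's theorem shows that
$\CX\setminus\bigcup_K\CX_K$ is a dense $G_\delta$ set.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tri}]
The configurations with two alleles give the $\EE\ell_A$. Let $(P_{ab})$ be the mutation
matrix and $a$ the ancestral base. Suppose that the disjoint nonempty sets $A$ and
$A'$ carry the bases $b$ and $c$, and that the nonempty remainder carries $a$. Placing two
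mutations on the tree in all possible ways shows, as in \cite[Lemma 1]{JMS}, that the
coefficient of $\theta^2$ is
$$
  P_{ab}P_{ac}\EE[\ell_A\ell_{A'}]+P_{ab}P_{bc}\EE[\ell_{A\cup A'}\ell_{A'}]+P_{ac}P_{cb}\EE[\ell_{A\cup A'}\ell_A].
$$
According as the transition pair is $\{b,c\}$, $\{a,c\}$ or $\{a,b\}$, the three weights are
proportional to $(1,\varrho,\varrho)$, $(\varrho,1,\varrho)$ or $(\varrho,\varrho,1)$. The determinant
$(1+2\varrho)(1-\varrho)^2$ is not zero, so each of the three moments is determined. By Lemma
\ref{lem:nested}(i), so is $\CN_f$. As in Proposition \ref{prop:cov}, this gives
\eqref{key}, which is all that the proof of Theorem \ref{thm:A} uses.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dense}]
For (i), approximate a given element of $\CX$ by a smooth $f_0\in\CX$ that is constant on
some interval $[0,T]$. Add a small nonzero smooth function supported in $(T,T+1)$ to
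get $\tilde f_0$, and apply Theorem \ref{thm:B} with small $\ve$. The resulting histories still
differ on $(T,T+1)$.

For (ii), let $f_0$ and $\tilde f_0$ equal $1$ on $[0,T']$, and $f_1(s-T')$ and $f_2(s-T')$ beyond. If $K$
bounds both, the integral in Theorem \ref{thm:B} is at most $2Ke^{-T'/2}$. So for large
$T'$ the theorem applies with $c=T=1$.
\end{proof}

\end{document}
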